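# Instrumental Variables with Unobserved Time-Varying Severity: One Static Instrument Identifies the Effects of Treatment Timing

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that one continuous instrument, assigned once, can identify the effects of treatment timing when patients cross over because their unobserved health has worsened. We study a dynamic Roy model in which an irreversible treatment starts when a latent Markov state first exceeds a threshold set by the instrument. For reversible chains satisfying a relevance condition, treatment start dates identify the entire latent transition law, nonparametrically and without proxies. The key step is an inverse spectral theorem that recovers a kernel from the eigenvalues of its restrictions to nested intervals. When thresholds have full range and the latent state is sufficient for mean outcomes, the instrument identifies the effect of every exposure length in every wave, dynamic marginal treatment effects, and the value of every severity-based timing rule. Effects may vary freely with calendar time, exposure, and the unobserved state. Further results cover limited instrument range, finite follow-up, and irreversible dynamics.

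## 1 Introduction

Patients who put off an operation often have it later, typically because they have become sicker. In the ISCHEMIA trial, the share of the control group that had been revascularized rose from 12% to 29% over five annual waves. Assignment is randomized once, but the treatment decision is revisited every year, using information the analyst does not have.

Angrist, Ferman, Gao, Hull, Tecchio, and Yeh (2025) recover dynamic effects in this setting with instrumental variables (IV). The obstacle they face is one of counting. With $\bar w$ waves there are $\bar w$ reduced forms, but $\bar w(\bar w+1)/2$ combinations of wave and exposure. Their solution is *wave ignorability*, under which the average effect of a given year of exposure is the same in every wave, and hence for the different complier groups seen in different waves. This assumption generally fails when effects drift over time or when crossovers are selected on their gains. Can a static instrument identify dynamic effects without it?

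We show that it can, provided the instrument is continuous and selection is driven by a scalar Markov state. The instrument sets a severity threshold, and treatment begins the first time unobserved severity exceeds that threshold. Physician practice styles and the distance instrument of McClellan, McNeil, and Newhouse (1994) are natural candidates.

The main result has two parts. Theorem 1 shows that the distribution of start dates identifies the transition law of severity. A static instrument therefore reveals the take-up that any time-varying instrument would have produced. Theorem 3 then identifies mean potential outcomes for every wave, every exposure length, and every level of severity at the start of treatment. Nothing links effects in one wave to effects in another. The homogeneity assumption moves from outcomes to the selection process.

The first part is the surprising one. The data show only the marginal distribution of the running maximum of severity at each date. But the survival curve of untreated patients is a sum of geometric sequences, whose decay rates are the eigenvalues of the transition kernel restricted to states below the threshold. We prove that the movement of these eigenvalues with the threshold determines the kernel.

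Our work builds on the marginal treatment effect (MTE) framework of Heckman and Vytlacil (2005). Dynamic versions of it use period-specific variation. Heckman and Navarro (2007) allow general serial dependence, but need covariates that move each period's choice index separately. Han (2021), Picchetti (2023), and Sojitra and Syrgkanis (2024) use time-varying instruments. With a static instrument, Ferman and Tecchio (2023) obtain point identification under effect homogeneity and give bounds otherwise. The g-formula of Robins (1986) requires the state that drives treatment to be observed. To our knowledge, no earlier result identifies wave-specific exposure effects from one scalar static instrument under selection on unobserved, evolving gains.

Latent dynamics have been identified by other means. Abbring (2012) recovers a spectrally negative Lévy process from hitting times. Hu and Shum (2012) use observed variables as measurements of a hidden Markov state. Wang, Chan, and Gao (2026) analyze a two-state Markov model of compliance in trials without control-group crossovers. Our state is continuous, its transition kernel is an unknown function of two variables, and no measurement of it is needed.

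On the mathematical side, Bal and Chou (2004) and de la Peña, Gzyl, and McDonald (2008) reconstruct diffusions and nearest-neighbor chains from exit data. Closest to our spectral lemma is Maciążek and Smilansky (2022), who reconstruct a finite symmetric matrix from the spectra of its nested principal submatrices together with sign data. That reconstruction adds one row at a time, which is not possible with a continuum of states. We use a trace identity instead.

The next section illustrates the problem. Section 3 gives the identification results, Section 4 describes their limits, and Section 5 concludes. Proofs are in the appendix.

## 2 Crossovers and Selection on Gains

Let severity $U_0,U_1,\dots$ be independent and uniform on $(0,1)$. The treatment arm is treated at baseline. A control patient is treated the first time severity exceeds $z$. Untreated outcomes are zero, and treatment permanently raises the outcome by the patient's severity on the date it starts. Everyone benefits and no benefit fades. Compliers have $U_0\le z$, so their average effect of immediate treatment is $z/2$ in every wave.

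The first two reduced forms are $\rho_1=z^2/2$ and $\rho_2=z^2/2-z(1-z^2)/2$. The two-stage least squares (2SLS) estimand of Angrist et al. (2025) for cumulative effects solves
$$\rho_1=z\Lambda_1,\qquad \rho_2=z\Lambda_2-z(1-z)\Lambda_1 .$$
Hence $\Lambda_1=z/2$ and $\Lambda_2=z-1/2$. At $z=1/3$, a permanent gain of $1/6$ is reported as a gain of $1/6$ followed by a loss of $1/6$.

Independence, exclusion, and monotonicity all hold here. The error arises because 2SLS credits crossovers with the average complier's gain, when their gain is larger. Correcting it requires knowing how sick the crossovers were.

## 3 IV for Treatment Timing

### 3.1 Conceptual Framework

Waves are indexed by $w=0,1,2,\dots$, with $w=0$ at baseline. Let $U_w\in(0,1)$ be the severity a patient would have in wave $w$ if not yet treated. It is never observed. In each wave the outcome is measured first, and then an untreated patient starts treatment if severity exceeds a threshold $Z$. Potential start dates and exposures are
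$$S(z)=\inf\{w\ge 0:U_w>z\},\qquad T_w(z)=\max\{w-S(z),0\}.$$
Write $M_w=\max(U_0,\dots,U_w)$, so that $S(z)>w$ exactly when $M_w\le z$.

As in Angrist et al. (2025), $Y_w(t)$ is the wave-$w$ outcome after $t\le w$ periods of exposure. This notation rules out anticipation and direct effects of the instrument. Potential outcomes are square integrable. We observe $Z$, $S=S(Z)$, and $Y_w=Y_w(T_w)$, where $T_w=T_w(Z)$.

**Assumption 1 (Independence).** *$Z$ is independent of the severity path, potential outcomes, and any baseline covariate, taken jointly. Its support contains an open interval $I\subseteq(0,1)$.*

**Assumption 2 (Markov Severity).** *$(U_w)$ is a time-homogeneous Markov chain with a continuous, strictly positive transition density $K(u,v)$ from $u$ to $v$. $U_0$ is uniform.*

Uniformity is a normalization that measures severity in baseline ranks. It also means that we lose nothing by equating the instrument with the threshold. If an instrument shifts the threshold in an unknown way, the threshold is the share left untreated at baseline given that instrument. Severity may rise or fall by any amount between waves.

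The first stage is the family of survival curves
$$s_n(z)=P[S>n\mid Z=z]=P[M_n\le z],\qquad z\in I .$$
A quantity is *identified* if it takes the same value in any two models that satisfy the stated assumptions and generate the same observed distribution.

### 3.2 IV for Latent Dynamics

**Assumption 3 (Reversibility).** *There is a continuous function $h$, bounded above and away from zero, such that*
$$k(u,v)=h(u)K(u,v)/h(v)$$
*is symmetric and positive semidefinite. For some $C$ and some $a\in[0,1)$, $K(u,u)\le C\{u(1-u)\}^{-a}$.*

Symmetry of $k$ is detailed balance, with a stationary density proportional to $h^2$. The population is in *steady state* if $h$ is constant. Otherwise the distribution of severity drifts after baseline.

Let $k_z$ be the integral operator with kernel $k$ on $L^2(0,z)$. A *mode* of $k_z$ is an eigenfunction $e$ with eigenvalue $\kappa>0$, extended to $(0,1)$ by $e(u)=\kappa^{-1}\int_0^z k(u,v)e(v)\,dv$.

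**Assumption 4 (Relevance).** *(a) For every $z\in I$, no mode of $k_z$ vanishes at $z$. (b) For $z$ in a dense subset of $I$, no mode of $k_z$ is orthogonal in $L^2(0,z)$ to $h$ or to $1/h$.*

Part (a) says that moving the threshold moves every decay rate. Part (b) says that every decay rate appears in the survival curve.

**Theorem 1 (Latent Dynamics from Take-Up).** *Suppose Assumptions 1–4 hold.*

*i. If $I=(0,1)$, the first stage identifies $K$.*

*ii. If the population is known to be in steady state, then for any $I$ the first stage identifies*
$$P[U_0\le z_0,\dots,U_n\le z_n]\quad\text{for all } n \text{ and all } z_0,\dots,z_n\in I. \tag{1}$$

*iii. If $k$ is known to have rank at most $d$, then $s_1,\dots,s_{2d}$ suffice in parts (i) and (ii).*

*Proof.* See Appendices A.1 and A.2.

The probabilities in (1) are the survival curves that a time-varying instrument $(z_0,\dots,z_n)$ would generate. The data contain only the case $z_0=\dots=z_n$. Part (ii) recovers the rest from an arbitrarily short interval of thresholds, so it is not identification at infinity.

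Relevance follows from a standard notion of positive dependence. Call $k$ *strictly totally positive* if it has rank $d\le\infty$ and $\det[k(u_i,v_j)]>0$ for all $u_1<\dots<u_n$, $v_1<\dots<v_n$, and finite $n\le d$.

**Proposition 1 (Total Positivity Implies Relevance).** *Suppose Assumptions 2 and 3 hold and $k$ is strictly totally positive. In steady state, Assumption 4 holds with $I=(0,1)$. Out of steady state, it holds for all but countably many mixtures of the baseline and stationary distributions, taken as the baseline distribution.*

*Proof.* See Appendix A.3.

One example is a smooth, nondegenerate diffusion on a bounded interval with reflecting ends, sampled once per wave (Karlin 1968). Its drift and volatility may be arbitrary. Another is the stationary Gaussian autoregression with coefficient $r\in(0,1)$, for which $a=2r/(1+r)$. A rank-two example is $K(u,v)=1+(2u-1)(2v-1)$, and four follow-up waves suffice at rank two.

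When the kernel has finite rank, reversibility can be exchanged for one binary covariate.

**Assumption 5 (Finite Rank and a Baseline Marker).** *$K(u,v)=f(u)^\top b(v)$ for bounded continuous functions $f,b$ with values in $\mathbb R^d$, and $K$ is bounded away from zero. An observed covariate $X\in\{0,1\}$ is independent of $(U_1,U_2,\dots)$ given $U_0$, and $P[X=1\mid U_0=u]$ is continuous in $u$.*

Let $s_n^x(z)=P[S>n,X=x\mid Z=z]$. When the matrix $H(z)=[s_{i+j-1}(z)]_{i,j\le d}$ is nonsingular, define $\chi_z(\zeta)=\sum_{i=0}^d\chi_i\zeta^i$ by $\chi_d=1$ and $\sum_i\chi_i s_{n+i}(z)=0$ for $n=1,\dots,d$. Then put
$$N_x(z,\zeta)=\chi_z(\zeta)^2\,\frac{\partial}{\partial z}\sum_{n\ge0}s^x_n(z)\zeta^{-n}.$$
The proof below shows that $N_x$ is a polynomial in $\zeta$, determined by waves $0,\dots,2d$.

**Theorem 2 (Latent Dynamics without Reversibility).** *Suppose Assumptions 1, 2, and 5 hold. Suppose $H(z)$ is nonsingular on $I$, and the greatest common divisor of $N_0(z,\cdot)$ and $N_1(z,\cdot)$ has degree $d$ for $z$ in a dense subset of $I$. Then take-up in waves $0,\dots,2d$ identifies (1). If $I=(0,1)$, it identifies $K$.*

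*Proof.* See Appendix A.4.

Both rank conditions concern observables. The second asks that $X$ be informative about baseline severity. For $d=1$, it reads $P[X=1\mid U_0=z]\ne P[X=1\mid U_0\le z]$. The theorem requires neither steady state nor total positivity.

### 3.3 Identification of Dynamic Causal Effects

**Assumption 6 (State Sufficiency).** *For all $0\le t\le w$ there is a function $\mu_{wt}$ such that*
$$E[Y_w(t)\mid U_0,\dots,U_{w-t}]=\mu_{wt}(U_{w-t}).$$

Mean outcomes depend on past severity only through severity at the start of treatment, or through current severity for the untreated. The functions $\mu_{wt}$ are arbitrary and unrelated to one another. Selection on gains is therefore allowed at every date, as is any dependence of effects on calendar time. Only means are restricted.

**Theorem 3 (Dynamic Causal Effects without Wave Ignorability).** *Suppose the conditions of Theorem 1 or Theorem 2 hold with $I=(0,1)$, and Assumption 6 holds. Then every $\mu_{wt}$ is identified almost everywhere. So are the following, for all $1\le t\le w$:*

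*i. the average effect $E[Y_w(t)-Y_w(0)]$ and the dynamic MTE $E[Y_w(t)-Y_w(0)\mid U_0=u]$;*

*ii. for any thresholds $z_1<z_0$ and any $t'<t$, the complier effect*
$$E[Y_w(t)-Y_w(t')\mid T_w(z_1)\ge t>T_w(z_0)];$$

*iii. the mean outcome under any rule that starts treatment at a stopping time $\sigma$ of $(U_w)$, which equals*
$$\sum_{s<w}E[\mu_{w,w-s}(U_s)\mathbf 1[\sigma=s]]+E[\mu_{w0}(U_w)\mathbf 1[\sigma\ge w]].$$

*Proof.* See Appendix A.5.

With $t'=t-1$ and $t'=0$, part (ii) gives the incremental and cumulative effects studied by Angrist et al. (2025). These are now identified separately in each wave, so wave ignorability becomes a testable hypothesis. Part (iii) is a g-formula in which the time-varying confounder is never measured. It covers fixed delays, deadlines, bans on crossovers, and thresholds that change over time.

The theorem can also be applied to the differences $Y_w(t)-Y_{w-1}(\max\{t-1,0\})$ in place of $Y_w(t)$. The effects in (i) and (ii) are sums of effects on these differences. Imposing Assumption 6 on differences permits an additive individual effect that is related to severity in any way.

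### 3.4 Characterizing the 2SLS Estimand

An alternative to Assumption 6 leaves untreated outcomes unrestricted and instead holds gains stable given severity.

**Assumption 7 (Stable Gains).** *There are bounded functions $\gamma_t$ such that, for all $1\le t\le w$,*
$$E[Y_w(t)-Y_w(0)\mid U_0,\dots,U_{w-t}]=\gamma_t(U_{w-t}).$$

The example in Section 2 satisfies this assumption, with $\gamma_t(u)=u$. Define the *local 2SLS estimand* $\lambda_t(z)$ as the solution of the triangular system
$$\frac{\partial}{\partial z}E[Y_w\mid Z=z]=\sum_{t=1}^w\lambda_t(z)\,\frac{\partial}{\partial z}P[T_w\ge t\mid Z=z],\qquad w\ge1. \tag{2}$$
This is the incremental-effects system of Angrist et al. (2025), applied to two neighboring thresholds. Its diagonal entries equal $-1$.

**Theorem 4 (Local 2SLS and Dynamic MTEs).** *Suppose Assumptions 1, 2, and 7 hold.*

*i. If $I=(0,1)$, then for almost every $u$,*
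$$\gamma_t(u)=\sum_{j=0}^{t-1}E[\lambda_{t-j}(M_j)\mid U_0=u]. \tag{3}$$
*Hence $\gamma_t$ is identified whenever $K$ is.*

*ii. For any $I$, if (1) is identified, so is the mean outcome in every wave under every schedule of thresholds $z_0,z_1,\ldots\in I$.*

*Proof.* See Appendix A.6.

Wave ignorability suggests summing incremental estimates at a single margin. Equation (3) shows that they should instead be summed along the patient's running maximum of severity. Representations of this form are known in optimal stopping (Bank and El Karoui 2004; Föllmer and Knispel 2007). What is new here is that the integrand is a 2SLS estimand.

## 4 Limits of the Results

Theorem 3 does not extend to a two-arm trial, even if $K$ is known. Let $z^*$ be the smallest positive threshold in such a trial. Nobody starts treatment after baseline with severity below $z^*$. For $1\le t<w$, we can therefore add $\mathbf 1[U_{w-t}<z^*]$ to $Y_w(t)$ without changing any observable or violating Assumption 6. This changes the average and complier effects in Theorem 3. The results here therefore do not revise the ISCHEMIA estimates. They apply to graded instruments.

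Take-up alone also cannot identify an unrestricted Markov chain. In steady state, $K(u,v)$ and its time reversal $K(v,u)$ give every $M_n$ the same distribution. Theorem 1 resolves this ambiguity through reversibility, and Theorem 2 through a covariate.

The remaining restrictions are substantive. Severity is scalar and time-homogeneous, and patients do not die or drop out. Kernels of infinite rank require the whole survival curve. We prove identification only, and recovering eigenvalues from survival curves is likely to be statistically demanding.

## 5 Summary and Conclusions

A static instrument appears to supply too few equations for a treatment whose timing varies. That count uses only mean outcomes, and ignores the information in when people cross over. Under Markov selection, start dates reveal the law of the unobserved state that drives them. Outcomes grouped by start date then reveal a separate marginal response function for each wave and exposure length. Dynamic effects can thus be identified without wave ignorability, without measuring the confounder, and without a new instrument in each period.

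## Appendix A: Proofs

Tildes denote a second model with the same observed distribution, and dots denote derivatives in $z$. The conditional means given $Z=z$ used below are continuous in $z$, so the two models agree on them at every $z\in I$.

### A.1 An Inverse Spectral Lemma

Let $k$ be a continuous positive semidefinite kernel on $(0,1)^2$ with $\int_0^1k(u,u)\,du<\infty$. In its reproducing kernel Hilbert space, $\phi_u=k(\cdot,u)$ is continuous in $u$, and $\langle\phi_u,\phi_v\rangle=k(u,v)$. Write $(x\otimes y)v=\langle y,v\rangle x$, and define the trace-class operator
$$B_z=\int_0^z\phi_u\otimes\phi_u\,du .$$

If $Ve=\int_0^ze(u)\phi_u\,du$, then $k_z=V^*V$ and $B_z=VV^*$. So $k_z$ and $B_z$ have the same positive eigenvalues. The modes of $k_z$ are the functions $u\mapsto\langle x,\phi_u\rangle$, where $x$ is an eigenvector of $B_z$ with positive eigenvalue.

Under Assumption 4(a), no such $x$ is orthogonal to $\phi_z$. The positive eigenvalues are therefore simple. Write them as $\kappa_1(z)>\kappa_2(z)>\cdots$, and choose unit eigenvectors $x_j(z)$ with
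$$\alpha_j(z)=\langle x_j(z),\phi_z\rangle>0 .$$

Let $\mathcal N_z$ be the closed span of the $x_j(z)$. A vector in $\ker B_z$ is orthogonal to $\phi_u$ for almost every $u<z$, and so for every $u\le z$ by continuity. Hence $\mathcal N_z$ is the closed span of $\{\phi_u:u\le z\}$. In particular, $\phi_z=\sum_j\alpha_jx_j$.

**Lemma A1.** *Let $k$ and $\tilde k$ be two such kernels, both satisfying Assumption 4(a) on $I$. Suppose $k_z$ and $\tilde k_z$ have the same positive eigenvalues for every $z\in I$. Let $W_z=\sum_j\tilde x_j(z)\otimes x_j(z)$, which is isometric on $\mathcal N_z$. Then for all $y\le z$ in $I$,*
$$W_zx_j(y)=\tilde x_j(y)\ \text{ for every } j,\qquad W_z\phi_y=\tilde\phi_y .$$
*In particular, $k=\tilde k$ on $I\times I$.*

*Proof.* **Step 1: eigenvectors move in the same way in both models.** The map $z\mapsto B_z$ is continuously differentiable in norm, with $\dot B_z=\phi_z\otimes\phi_z$. A simple isolated eigenvalue of such a family is locally continuously differentiable, and has a continuously differentiable unit eigenvector (Kato 1976). Our sign convention selects such an eigenvector, because $\alpha_j$ never vanishes.

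Differentiating $B_zx_j=\kappa_jx_j$ gives
$$\alpha_j\phi_z+B_z\dot x_j=\dot\kappa_jx_j+\kappa_j\dot x_j .$$
Take inner products with $x_j$, with each other $x_i$, and with vectors in $\ker B_z$. Using $\langle x_j,\dot x_j\rangle=0$, we obtain
$$\dot\kappa_j=\alpha_j^2,\qquad \dot x_j=\sum_{i\ne j}\frac{\alpha_i\alpha_j}{\kappa_j-\kappa_i}\,x_i. \tag{A1}$$
Since $\kappa_j=\tilde\kappa_j$ on $I$, it follows that $\alpha_j=\tilde\alpha_j$. So $\tilde x_j$ satisfies (A1) with the same coefficients, and $\|\tilde\phi_z\|=\|\phi_z\|$.

**Step 2: an integral identity.** We cannot differentiate $W_z$ term by term, since the gaps $\kappa_j-\kappa_i$ may be arbitrarily small. We therefore cut off the small eigenvalues. For $\varepsilon>0$, choose a continuously differentiable $g$ with $g=0$ on $[0,\varepsilon]$, $0\le g'\le1$, and $g'=1$ on $[2\varepsilon,\infty)$. Put
$$C^\varepsilon_z=\sum_jg(\kappa_j)\,\tilde x_j\otimes x_j .$$
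Locally in $z$, only finitely many terms are nonzero, so $C_z^\varepsilon$ is continuously differentiable. By (A1),
$$\dot C^\varepsilon_z=\sum_{i,j}g_{ij}\,\alpha_i\alpha_j\,\tilde x_i\otimes x_j,$$
where $g_{ij}=\{g(\kappa_i)-g(\kappa_j)\}/(\kappa_i-\kappa_j)$ for $i\ne j$, and $g_{jj}=g'(\kappa_j)$. This is the computation behind the Daleckii–Krein formula (Bhatia 1997), applied to two bases.

Each $g_{ij}$ lies in $[0,1]$ and tends to one as $\varepsilon\to0$. Hence $\dot C_z^\varepsilon\to\tilde\phi_z\otimes\phi_z$ in Hilbert–Schmidt norm, with the norm bounded by $\sum_j\alpha_j^2=k(z,z)$. Also, $|g(\kappa)-\kappa|\le2\varepsilon$, so $C^\varepsilon_z\to W_zB_z$ in operator norm. Dominated convergence gives, for $y\le z$ in $I$,
$$W_zB_z=W_yB_y+\int_y^z\tilde\phi_u\otimes\phi_u\,du. \tag{A2}$$

**Step 3: a trace argument.** Multiply (A2) on the left by $W_z^*$ and take traces. The left side becomes
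$$\operatorname{tr}B_z=\sum_j\kappa_j(y)+\int_y^z\|\phi_u\|^2\,du .$$
Subtracting the right side gives
$$\sum_j\kappa_j(y)\big\{1-\langle W_zx_j(y),\tilde x_j(y)\rangle\big\}+\int_y^z\big\{\|\phi_u\|^2-\langle W_z\phi_u,\tilde\phi_u\rangle\big\}\,du=0 .$$
Every bracket is nonnegative by the Cauchy–Schwarz inequality, because $\|W_z\|\le1$ and $\|\tilde\phi_u\|=\|\phi_u\|$. Every bracket in the sum is therefore zero, which forces $W_zx_j(y)=\tilde x_j(y)$.

It follows that $W_z\phi_y=\sum_j\alpha_j(y)\tilde x_j(y)=\tilde\phi_y$. Finally, for $u,v\le z$ in $I$,
$$\tilde k(u,v)=\langle W_z\phi_u,W_z\phi_v\rangle=k(u,v).\qquad\blacksquare$$

### A.2 Proof of Theorem 1

Substitute $K(u,v)=k(u,v)h(v)/h(u)$ into the path density and let the factors of $h$ telescope. With $e_j$ the orthonormal modes of $k_z$, this gives, for $n\ge1$,
$$s_n(z)=\langle 1/h,\;k_z^nh\rangle=\sum_jc_j(z)\kappa_j(z)^n,\qquad c_j=\langle1/h,e_j\rangle\langle h,e_j\rangle. \tag{A3}$$
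Here $\sum_j|c_j|<\infty$ by the Cauchy–Schwarz inequality. Thus $s_1(z),s_2(z),\dots$ are the moments of the finite, compactly supported signed measure $\sum_jc_j\kappa_j\delta_{\kappa_j}$, and they determine it.

For $z$ in the dense set of Assumption 4(b), every $\kappa_j(z)$ is an atom of this measure. It is therefore an eigenvalue of $\tilde k_z$. Because $B_z$ and $\tilde B_z$ are norm continuous, this conclusion extends to every $z\in I$. Exchanging the two models shows that their positive eigenvalues coincide, so Lemma A1 applies.

*Part (i).* The lemma gives $k=\tilde k$. Since $K$ and $\tilde K$ integrate to one, both $h$ and $\tilde h$ are fixed by the operator with kernel $k$ on $(0,1)$. With $q=\tilde h/h$,
$$\iint k(u,v)h(u)h(v)\{q(u)-q(v)\}^2\,du\,dv=2\int\tilde h^2-2\int\tilde h^2=0 .$$
As $k>0$, the function $q$ is constant. Hence $K=\tilde K$.

*Part (ii).* In steady state, $K=k$. Put $\psi_y=\int_0^y\phi_u\,du\in\mathcal N_y$. For $n\ge1$,
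$$P[U_0\le z_0,\dots,U_n\le z_n]=\langle\psi_{z_0},B_{z_1}\cdots B_{z_{n-1}}\psi_{z_n}\rangle. \tag{A4}$$
For large real $\zeta$, let $R=(\zeta-B_y)^{-1}$. Then $\sum_{n\ge0}s_n(y)\zeta^{-n}=y+\langle\psi_y,R\psi_y\rangle$. Since $\partial_yR=R(\phi_y\otimes\phi_y)R$, the derivative of this expression in $y$ is
$$\big(1+\langle\phi_y,R\psi_y\rangle\big)^2 .$$
The base is positive for large $\zeta$. The two models therefore share the function
$$\langle\phi_y,R\psi_y\rangle=\sum_j\frac{\alpha_j\langle x_j,\psi_y\rangle}{\zeta-\kappa_j}.$$
They also share the distinct poles $\kappa_j$ and the nonzero numbers $\alpha_j$. Comparing residues gives $\langle x_j,\psi_y\rangle=\langle\tilde x_j,\tilde\psi_y\rangle$.

By Lemma A1, for $y\le z$ in $I$ we now have $W_z\psi_y=\tilde\psi_y$, and $W_zB_y=\tilde B_yW_z$ on $\mathcal N_z$. Taking $z=\max_iz_i$ shows that (A4) is the same in both models.

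*Part (iii).* By (A3), $s_n(z)-\tilde s_n(z)$ is a linear combination of at most $2d$ geometric sequences with distinct positive ratios. If it vanishes for $n=1,\dots,2d$, the Vandermonde determinant shows that all its coefficients vanish. So the two first stages agree for every $n$. $\blacksquare$

### A.3 Proof of Proposition 1

The first part of the argument is the classical one of Gantmacher and Krein (2002). We use Jentzsch's theorem: a compact self-adjoint integral operator with a strictly positive kernel has a simple, positive largest eigenvalue, with an almost everywhere positive eigenfunction (Reed and Simon 1978, Theorem XIII.43).

Fix $z$ and any orthonormal system of modes $e_1,e_2,\dots$ with $\kappa_1\ge\kappa_2\ge\cdots$. For finite $n\le d$, the $n$th exterior power of $k_z$ acts on $\Delta=\{0<v_1<\dots<v_n<z\}$ with the strictly positive kernel $\det[k(u_i,v_j)]$. Its largest eigenvalue is $\kappa_1\cdots\kappa_n$, with eigenfunction $\det[e_i(v_j)]$. So $\kappa_n>0$, and this determinant has one strict sign almost everywhere on $\Delta$.

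The continuous Cauchy–Binet formula gives, for all $u_1<\dots<u_n$ in $(0,1)$,
$$\kappa_1\cdots\kappa_n\det[e_i(u_j)]=\int_\Delta\det[k(u_j,v_l)]\det[e_i(v_l)]\,dv .$$
Thus $\det[e_i(u_j)]$ has one strict sign for all such points. In particular, $e_n$ has at most $n-1$ zeros in $(0,1)$.

Suppose $e_n$ changed sign in $(0,z)$ only at $y_1<\dots<y_m$, with $m\le n-2$. The determinant of $e_1,\dots,e_{m+1}$ at $(y_1,\dots,y_m,u)$, viewed as a function of $u$, changes sign at exactly these points. It therefore cannot be orthogonal to $e_n$. But it is a linear combination of $e_1,\dots,e_{m+1}$, a contradiction.

So $e_n$ has $n-1$ zeros in $(0,z)$ and none in $[z,1)$. Every mode is a multiple of some $e_n$ for some choice of orthonormal system. This proves Assumption 4(a).

Next, $\int_0^1k(u,v)h(v)\,dv=h(u)$ and Fubini's theorem give $\int_0^zhe_n=\kappa_n\int_0^1he_n$. Therefore
$$(1-\kappa_n)\int_0^zhe_n=\kappa_n\int_z^1he_n\ne0 .$$
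No mode is orthogonal to $h$, which proves the steady-state claim.

Finally, normalize $\int h^2=1$ and give $U_0$ the density $\nu=(1-\theta)+\theta h^2$. Converting to the new baseline ranks preserves Assumptions 2 and 3. It acts on $L^2$ by a unitary change of variables with weight $\nu^{-1/2}$. This maps modes to modes, $h$ to the new $h$, and $\nu/h$ to the new $1/h$. The only condition left to check is
$$(1-\theta)\langle1/h,e_n\rangle+\theta\langle h,e_n\rangle\ne0 .$$
For each $n$ and each rational $z$, this fails for at most one $\theta$. $\blacksquare$

### A.4 Proof of Theorem 2

Let $\nu_x(u)=P[X=x\mid U_0=u]$, and define
$$\ell_x=\int_0^z\nu_xf,\qquad \ell=\ell_0+\ell_1,\qquad \psi=\int_0^zb,\qquad B=\int_0^zbf^\top .$$
For $n\ge1$, we have $s_n^x=\ell_x^\top B^{n-1}\psi$, and the probability in (1) equals
$$\ell(z_0)^\top B(z_1)\cdots B(z_{n-1})\psi(z_n). \tag{A5}$$

The matrix $H$ factors as $O\Gamma$, where $O$ has rows $\ell^\top B^{i-1}$ and $\Gamma$ has columns $B^{j-1}\psi$, for $i,j\le d$. Both factors are therefore invertible. By the Cayley–Hamilton theorem, $\chi_z$ is the characteristic polynomial of $B$. Each sequence $(s_n^x)_{n\ge1}$ obeys the associated recursion, so waves $0,\dots,2d$ determine all $s_n^x$.

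With $R=(\zeta-B)^{-1}$, differentiation gives
$$\frac{\partial}{\partial z}\sum_{n\ge0}s_n^x\zeta^{-n}=\big(1+f^\top R\psi\big)\big(\nu_x+\ell_x^\top Rb\big).$$
Hence $N_x=A\,Q_x$, where $A=\chi_z(1+f^\top R\psi)$ and $Q_x=\chi_z(\nu_x+\ell_x^\top Rb)$ are polynomials in $\zeta$. The polynomial $A$ is monic of degree $d$ and divides both $N_0$ and $N_1$. On the dense set in the theorem, it is therefore their greatest common divisor.

The same holds in the second model. So $A=\tilde A$ and $Q_0+Q_1=\tilde Q_0+\tilde Q_1$ on that set. Expanding in powers of $1/\zeta$ and using continuity, we obtain for every $z\in I$ and $n\ge0$
$$f^\top B^n\psi=\tilde f^\top\tilde B^n\tilde\psi,\qquad \ell^\top B^nb=\tilde\ell^\top\tilde B^n\tilde b. \tag{A6}$$

As in the uniqueness theorem for minimal realizations (Kalman 1963), let $W=\tilde\Gamma\Gamma^{-1}$. This matrix is continuously differentiable in $z$. Both $\Gamma^{-1}B\Gamma$ and $\tilde\Gamma^{-1}\tilde B\tilde\Gamma$ equal the companion matrix of $\chi_z$, and $\ell^\top\Gamma=\tilde\ell^\top\tilde\Gamma$. Hence
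$$\tilde BW=WB,\qquad \tilde\psi=W\psi,\qquad \tilde\ell^\top W=\ell^\top .$$
Since $\Gamma$ and $O$ are invertible, (A6) then gives $\tilde f^\top W=f^\top$ and $\tilde b=Wb$.

It remains to show that $W$ is constant. Differentiating $\tilde\psi=W\psi$ gives $\dot W\psi=0$. Differentiating $\tilde BW=WB$, and using $\tilde b\tilde f^\top W=Wbf^\top$, gives $\tilde B\dot W=\dot WB$. So $\dot WB^n\psi=\tilde B^n\dot W\psi=0$ for every $n$, and therefore $\dot W=0$.

Consequently (A5) is the same in both models, and $\tilde f(u)^\top\tilde b(v)=f(u)^\top b(v)$ for $u,v\in I$. $\blacksquare$

### A.5 Proof of Theorem 3

**Lemma A2.** *Suppose Assumption 2 holds, along with Assumption 3 or 5. Fix $s\ge0$ and $\mu\in L^2(0,1)$. If $E[\mu(U_s)\mathbf 1[S(z)=s]]=0$ for every $z\in(0,1)$, then $\mu=0$ almost everywhere.*

*Proof.* For $s=0$, the hypothesis says that $\int_z^1\mu=0$ for every $z$, and the claim follows. So let $s\ge1$.

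Put $g(u)=\{u(1-u)\}^{-a/2}$, with $a=0$ under Assumption 5. We use two bounds, with constants that may depend on $s$:

- The density of each $U_r$, $r\le s$, is bounded above and away from zero.
- For $r<s$, the joint density of $(U_r,U_s)$ is at most $Cg(u)g(v)$.

Both are immediate under Assumption 5. Under Assumption 3, the first holds because the uniform density lies between two positive multiples of the invariant function $h^2$, and the transition preserves this ordering. The second holds because the $m$-step transition density is $\{h(v)/h(u)\}\langle\phi_u,B_1^{m-1}\phi_v\rangle$, and $\|\phi_u\|^2=K(u,u)$.

Since $M_{s-1}$ equals one of $U_0,\dots,U_{s-1}$, the pair $(M_{s-1},U_s)$ has a density $J(y,v)\le Cg(y)g(v)$. Let $p(x)=\int_0^xJ(y,x)\,dy$. For $y<v$,
$$\mathbf 1[y\le z<v]=\mathbf 1[v>z]-\mathbf 1[y>z].$$
The hypothesis therefore reads
$$\int_z^1\Big\{\mu(x)p(x)-\int_x^1J(x,v)\mu(v)\,dv\Big\}dx=0\quad\text{for every } z .$$
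So the expression in braces vanishes almost everywhere.

We next bound $p$ from below. It equals the density of $U_s$ at $x$, minus $\int_x^1J(y,x)\,dy$. The subtracted term is $O((1-x)^{1-a})$ as $x\to1$, so $p$ is bounded away from zero near one. Also,
$$p(x)=\int_{(0,x)^s}K(u_0,u_1)\cdots K(u_{s-1},x)\,du_0\cdots du_{s-1}.$$
This is bounded away from zero on compact subsets of $(0,1)$, because $K$ is continuous and positive.

Fix $\delta>0$, and let $F(x)=\int_x^1g|\mu|$, which is finite because $g\in L^2$. The preceding bounds give $|\mu(x)|\le Cg(x)F(x)$ almost everywhere on $(\delta,1)$. Hence $F(x)\le C\int_x^1g^2F$. Since $g^2$ is integrable, Gronwall's inequality gives $F=0$ on $(\delta,1)$. As $\delta$ is arbitrary, $\mu=0$ almost everywhere. $\blacksquare$

Theorem 1 or 2 identifies $K$, and with it the law of the severity path. Fix $s\le w$. On the event $\{S=s\}$, the observed outcome is $Y_w(w-s)$. This includes $s=w$, since outcomes are measured before the treatment decision. The event $\{S(z)=s\}$ depends only on $U_0,\dots,U_s$. Assumptions 1 and 6 therefore give
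$$E[Y_w\mathbf 1[S=s]\mid Z=z]=E[\mu_{w,w-s}(U_s)\mathbf 1[S(z)=s]].$$
The function $\mu_{w,w-s}$ is in $L^2(0,1)$, because the density of $U_s$ is bounded away from zero. Lemma A2, applied to $\mu_{w,w-s}-\tilde\mu_{w,w-s}$, shows that it is identified.

For any event $D$ determined by $U_0,\dots,U_{w-t}$, it follows that
$$E[Y_w(t)\mathbf 1_D]=E[\mu_{wt}(U_{w-t})\mathbf 1_D]$$
is identified. Part (i) follows by taking events determined by $U_0$. In part (ii), the complier event is $\{z_1<M_{w-t}\le z_0\}$. It has positive probability and is determined by $U_0,\dots,U_{w-t}$, hence also by $U_0,\dots,U_{w-t'}$. Part (iii) follows by taking $D=\{\sigma=s\}$ for $s<w$, and $D=\{\sigma\ge w\}$. $\blacksquare$

### A.6 Proof of Theorem 4

The $j=0$ term in (3) is $\lambda_t(u)$. So (3) can be used to define bounded functions $\lambda_1^*,\lambda_2^*,\dots$ recursively from $\gamma_1,\gamma_2,\dots$. Let $M_{r,s}=\max(U_r,\dots,U_s)$. By the Markov property, for $r<w$,
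$$\gamma_{w-r}(U_r)=\sum_{s=r}^{w-1}E[\lambda^*_{w-s}(M_{r,s})\mid U_0,\dots,U_r].$$
Multiply by $\mathbf 1[\sigma=r]$, sum over $r$, and use Assumption 7. The mean wave-$w$ outcome under a stopping time $\sigma$ is then
$$E[Y_w(0)]+\sum_{s=0}^{w-1}E\big[\lambda^*_{w-s}(M_{\sigma,s})\mathbf 1[\sigma\le s]\big]. \tag{A7}$$

For $\sigma=S(z)$, we have $\{\sigma\le s\}=\{M_s>z\}$, and $M_{\sigma,s}=M_s$ on this event. Thus
$$E[Y_w\mid Z=z]=E[Y_w(0)]+\sum_{t=1}^wE\big[\lambda^*_t(M_{w-t})\mathbf 1[M_{w-t}>z]\big].$$
Each $M_s$ has a density, and $P[T_w\ge t\mid Z=z]=P[M_{w-t}>z]$. Differentiating shows that $\lambda^*$ solves (2). Hence $\lambda^*=\lambda$ almost everywhere on $I$, which proves part (i).

For part (ii), let $\sigma=\inf\{s:U_s>z_s\}$. Let $\underline z$ and $\bar z$ be the smallest and largest of $z_0,\dots,z_{w-1}$. For $s<w$, on the event $\{M_s>\bar z\}$ we have $\sigma\le s$ and $M_{\sigma,s}=M_s$. So (A7) equals
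$$E[Y_w\mid Z=\bar z]+\sum_{s=0}^{w-1}E\big[\lambda^*_{w-s}(M_{\sigma,s})\mathbf 1[\sigma\le s,\ M_s\le\bar z]\big].$$
In each expectation, $M_{\sigma,s}$ lies in $[\underline z,\bar z]\subset I$, where $\lambda^*$ is identified. The integrand depends only on the vector $(\max\{U_r,\underline z\})_{r\le s}$, restricted to the event $\{M_s\le\bar z\}$. The law of that vector on that event is determined by (1). $\blacksquare$
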